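\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\eps{{\varepsilon}}
\newcommand\UU{{\mathcal U}}
\newcommand\FF{{\mathcal F}}
\newcommand\Sc{{\mathcal S}}
\newcommand\Lc{{\mathcal L}}
\newcommand\lu{{\underline u}}
\newcommand\ou{{\overline u}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Sharp error estimates for the variational approximation\\
of segregated solutions to parabolic reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Audrito, Serra and Tilli constructed segregated solutions of parabolic systems
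from minimizers of a weighted space-time functional, sending first the
competition rate $\beta$ to infinity and then the regularization parameter
$\eps$ to zero. We show that the two limits can be taken together, at arbitrary
relative speed. For data of class $C^\sigma$, $0<\sigma<1$, the error in the
uniform norm is $O(\eps^{\sigma/2}+\beta^{-\sigma/(2+2\sigma)})$, and this is
optimal. The proof rests on two interior estimates, uniform in both parameters:
the Lipschitz bound conjectured by those authors, and a stability inequality
with optimal error $\beta^{-1/4}$.
\end{abstract}

\section{Introduction}

Consider a smooth bounded domain $\Omega\subset\R^N$, an integer $k\ge2$ and a
symmetric $k\times k$ matrix $A=(a_{ij})$ with zero diagonal and positive
off-diagonal entries. For $\eps\in[0,1)$ put
$L_\eps=-\eps\partial_{tt}+\partial_t-\Delta$. This paper concerns the system
\begin{equation}\label{sys}
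L_\eps v_i=f_i(v_i)-\beta v_i\sum_{j\ne i}a_{ij}v_j^2,\qquad i=1,\dots,k,
\end{equation}
in $\Omega\times\R^+$, together with the conditions
\begin{equation}\label{bc}
v(x,t)=v_0(x)\quad\text{on }(\Omega\times\{0\})\cup(\partial\Omega\times\R^+).
\end{equation}
The datum is \emph{segregated}, that is, $v_{0i}v_{0j}=0$ for $i\neq j$. For
large $\beta$ one expects $v$ to be close to a segregated function $w$ such that
\begin{equation}\label{ineq}
L_\eps w_i\le f_i(w_i),\qquad
L_\eps\widehat w_i\ge f_i(w_i)-\sum_{j\ne i}f_j(w_j),\qquad
\text{where }\ \widehat w_i:=w_i-\sum_{j\ne i}w_j .
\end{equation}
When $\eps>0$ and $F_i'=f_i$, \eqref{sys} is the Euler--Lagrange system of
\[
\FF_{\eps,\beta}(v)=\int_0^\infty\!\!\int_\Omega\frac{e^{-t/\eps}}\eps
\Big\{\sum_i\big(\eps|\partial_tv_i|^2+|\nabla v_i|^2-2F_i(v_i)\big)
+\frac\beta2\sum_{i,j}a_{ij}v_i^2v_j^2\Big\}\,dx\,dt .
\]
The main theorem of Audrito, Serra and Tilli \cite{AST} states that if
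$\beta\to\infty$ first and $\eps\to0$ afterwards, both along subsequences, then
the minimizers $v_{\eps,\beta}$ converge weakly to a segregated solution of
\eqref{ineq} with $\eps=0$. The last section of \cite{AST} conjectures that the
minimizers obey uniform H\"older, or even Lipschitz, bounds.

Let us review what is known. In the stationary case the limit problem and its
free boundary were studied in \cite{CTV,CL,TT}. H\"older and Lipschitz bounds
independent of $\beta$ are due to Noris, Tavares, Terracini and Verzini
\cite{NTTV} and to Soave and Zilio \cite{SZ1}. The scale $\beta^{-1/4}$ of the
transition layer was identified in \cite{BLWZ,SZ2}. Precise expansions are
available for particular solutions with two components, built by gluing; see
for instance \cite{AS,KPV}. For $\eps=0$, Dancer, Wang and Zhang
\cite{DWZ1,DWZ2} obtained uniform H\"older bounds and showed that limits satisfy
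\eqref{ineq}. For the parabolic free boundary see also \cite{CKL}.

The work closest to ours is that of Lai and Velichkov \cite{LV}. Extending
\cite{WZ}, they prove uniqueness for \eqref{bc}--\eqref{ineq} when the $f_i$ have
small Lipschitz constant, so that no subsequences are needed in the iterated
limit of \cite{AST}. They also find rates of convergence as $t\to\infty$.
Elliptic regularization has been applied to other free boundary problems
\cite{ASP} and, by Lin, Segatti, Sire and Wang \cite{LSSW}, to heat flows into
CAT(0) spaces, which are now known to be Lipschitz continuous \cite{LSSW,ZZ,LW}.
In our notation, the results of \cite{LV,LSSW,ZZ,LW} concern $\beta=\infty$.

Our purpose is to treat finite $\beta$ and small $\eps$ at once, and
quantitatively. We prove the conjectured Lipschitz bound in the interior, we
show that the joint limit exists, and we determine the order of the error. The
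estimates hold for all solutions with values in $[0,1]^k$, minimizing or not,
and include $\eps=0$. To our knowledge the sharp dependence on $\beta$, for
general solutions, is new for the parabolic and the stationary system as well.

Here is the idea. The $\ell^1$ distance between two segregated solutions of
\eqref{ineq} is a subsolution of a linear equation \cite{WZ,LV}. We show that
this remains true, up to a correction of size $\beta^{-1/4}$, when one of the two
is replaced by a solution of \eqref{sys}. Near a flat interface we use barriers
made from the one-dimensional layer, and a linearization in the manner of Savin
and De Silva \cite{Sa,DS}. (For two stationary components, an improvement of
flatness was obtained in a different way by Wang \cite{W}.) A dichotomy like the
one in \cite{DSS} then yields the Lipschitz bound. Near the singular points of
the interface we have no description of the layer, and none is needed: by
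scaling, a small cylinder around such a point carries a small fraction of the
worst possible error, and the singular set is thin enough for these fractions
to have a small sum.

Section \ref{s:main} contains the statements. The barriers are built in Section
\ref{s:comp} and the Lipschitz bound is proved in Section \ref{s:unif}. Section
\ref{s:def} deals with the stability inequality and Section \ref{s:lim} with the
joint limit. Optimality is discussed in Section \ref{s:com}.

\section{Functional setting and main results}\label{s:main}

We suppose that each $F_i\in C^1(\R)$ is nondecreasing on $(-\infty,0)$ and
nonincreasing on $(1,\infty)$, and that
\[
f_i=F_i'\ \text{ is $\Lambda$-Lipschitz on }[0,1],\qquad f_i(0)=0 .
\]
This is more regularity than is assumed in \cite{AST}, but unlike in \cite{LV}
the constant $\Lambda$ is arbitrary. The datum $v_0\in H^1(\Omega)^k$ is
segregated and takes values in $[0,1]^k$. On $\R^k$ we always use the norm
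$|v|=\sum_i|v_i|$.

Let $\UU=\bigcap_{T>0}H^1(\Omega\times(0,T))^k$. We denote by $\UU_{v_0}$ the
set of $v\in\UU$ with initial trace $v_0$, and by $\UU_{v_0,g_0}$ the set of
those satisfying \eqref{bc}. By \cite[Theorems 2.1 and 2.2]{AST}, for
$\eps\in(0,1)$ and $\beta>0$ the functional $\FF_{\eps,\beta}$ has minimizers in
both sets; they take values in $[0,1]^k$ and are bounded in $\UU$ independently
of $\eps$ and $\beta$. They solve \eqref{sys}. For an open set
$O\subset\R^{N+1}$, we call $\Sc_\eps(O)$ the set of continuous, nonnegative,
segregated functions satisfying \eqref{ineq} in $O$ in the sense of
distributions.

The first theorem gives the regularity conjectured in \cite[Section 6]{AST}.

\begin{thm}\label{t:lip}
Let $O'\Subset O$, $\eps\in[0,1)$, $\beta>0$, and let $v:O\to[0,1]^k$ solve
\eqref{sys}. Then in $O'$
\[
|\nabla v|+\sqrt\eps\,|\partial_tv|\le C,\qquad
|v(x,t)-v(x,t')|\le C|t-t'|^{1/2},
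\]
where $C$ depends only on $N,A,\Lambda,O',O$.
\end{thm}

The second one measures how far $v$ is from behaving like a segregated solution.

\begin{thm}\label{t:def}
In the same setting, for every $w\in\Sc_\eps(O)$ with values in $[0,1]^k$ there
is $h\in L^\infty(O')$ such that
\[
L_\eps\big(|v-w|+h\big)\le\Lambda|v-w|\quad\text{in }O',\qquad
\|h\|_{L^\infty(O')}\le C\beta^{-1/4},
\]
where $C$ depends only on $N,A,\Lambda,O',O$.
\end{thm}

From these we deduce the main result.

\begin{thm}\label{t:main}
Let $\UU_0$ be $\UU_{v_0}$ or $\UU_{v_0,g_0}$, and let $v_{\eps,\beta}$ be any
minimizers of $\FF_{\eps,\beta}$ in $\UU_0$.
\begin{itemize}
\item[(i)] Whenever $\eps_n\to0$ and $\beta_n\to\infty$, a subsequence of
$v_{\eps_n,\beta_n}$ converges, locally uniformly in $\Omega\times\R^+$ and
weakly in $\UU$, to some $w\in\Sc_0(\Omega\times\R^+)\cap\UU_0$.
\item[(ii)] If $\UU_0=\UU_{v_0,g_0}$, the limit does not depend on the sequence,
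and the whole family converges as $(\eps,\beta)\to(0,\infty)$.
\item[(iii)] If in addition $v_0\in C^\sigma(\overline\Omega)^k$ with
$0<\sigma<1$, then for all $\eps\in(0,1)$ and $\beta\ge1$
\begin{equation}\label{rate}
|v_{\eps,\beta}(x,t)-w(x,t)|\le Ce^{(2\Lambda+2)t}
\Big(\eps^{\frac\sigma2}+\beta^{-\frac{\sigma}{2+2\sigma}}\Big)
\quad\text{in }\overline\Omega\times[0,\infty),
\end{equation}
with $C$ depending only on $\Omega,A,\Lambda,\sigma,\|v_0\|_{C^\sigma}$. The same
bound holds for every solution of \eqref{sys}--\eqref{bc} which is continuous up
to the boundary and has values in $[0,1]^k$, also when $\eps=0$.
\end{itemize}
\end{thm}

The exponents in all three theorems are optimal. For \eqref{rate}, a single
datum gives a matching lower bound for all small $\eps$ and large $\beta$; see
Section \ref{s:com}.

\section{A comparison principle}\label{s:comp}

\paragraph{Scaling.} We need a family of operators closed under rescaling. For
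$a,b\ge0$ with $a+b>0$, and $z=(x,t)$, set
\[
L=-a\partial_{tt}+b\partial_t-\Delta,\quad D=(\nabla,\sqrt a\,\partial_t),\quad
d(z,z')=\max\Big\{|x-x'|,\frac{|t-t'|}{\sqrt{a+b|t-t'|}}\Big\}.
\]
Then $d$ is a distance, with balls $Q_r(z)=B_r(x)\times(t-\tau,t+\tau)$, where
$\tau^2=r^2(a+b\tau)$. We write $Q_r=Q_r(0)$. A \emph{solution} is a nonnegative
classical solution $u$ of \eqref{sys} with $L$ in place of $L_\eps$, where the
$f_i$ are $\Lambda$-Lipschitz on $[0,\infty)$ and vanish at $0$. (The original
$f_i$ are redefined to be constant on $[1,\infty)$.) The class $\Sc(O)$ is
defined accordingly.

The \emph{$(r,M)$-rescaling} of $u$ at $z_0$ is $M^{-1}u(x_0+rx,t_0+\tau t)$. It
turns $Q_{\rho r}(z_0)$ into $Q_\rho$, and changes the parameters as follows:
\[
(a,b,\beta,\Lambda)\mapsto(ar^2/\tau^2,\ br^2/\tau,\ \beta r^2M^2,\ \Lambda r^2).
\]
The new coefficients satisfy $a+b=1$, and \emph{we assume $a+b=1$ until the end
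of Section \ref{s:def}}. Constants may depend on $N$ and $A$. They do not depend
on $L$, except in arguments about one fixed limit function. We extract
subsequences without notice; in particular, sequences of operators $L_n$ will
converge. We use the notation
\[
\delta=\beta^{-1/4},\quad g=u_1-u_2,\quad Z=\sum_{j\ge3}u_j,\quad
P(s)=(s^+,s^-,0,\dots,0),\quad \bar f(s)=f_1(s^+)-f_2(s^-).
\]
By Kato's inequality, $P(H)\in\Sc$ whenever $LH=\bar f(H)$.

\paragraph{Linear estimates.} If $a=0$, the boundary of a cylinder means its
parabolic boundary.
\begin{itemize}
\item[(L1)] $\sup_{Q_1}y\le\sup_{\partial Q_1}y+\frac12\sup_{Q_1}(Ly)^+$. Hence
the Dirichlet problem for $LH=\bar f(H)$ in $Q_1$ is well posed if $\Lambda\le1$.
\item[(L2)] $\sup_{Q_{1/2}}|Dy|\le C\sup_{Q_1}(|y|+|Ly|)$ and
$\osc_{Q_r}y\le C\sup_{Q_r}(r|Dy|+r^2|Ly|)$.
\item[(L3)] If $0\le y\le1$ and $Ly\le-K^2y$ in $Q_1$, then $y(0)\le Ce^{-cK}$.
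\item[(L4)] If $\psi\in C_c^\infty(Q_1)$, then
$\|D\psi\|_1^2\le C\|\psi\|_1\|L^*\psi\|_1$ and
$\|\psi\|_{1+1/N}\le C\|L^*\psi\|_1$.
\end{itemize}
For (L1) and (L3) use the barriers $(1-|x|^2)/2N$ and
$\cosh(cKt)+\sum_l\cosh(cKx_l)$. Next, $e^{-sL}$ is the convolution with
\begin{equation}\label{kernel}
G_s(x)\,G_{as}(t-bs),
\end{equation}
where $G$ denotes the heat kernel ($G_0$ is the Dirac mass). So $De^{-sL}$ has
norm at most $Cs^{-1/2}$ on $L^p$, and writing
$\psi=e^{-sL}\psi+\int_0^se^{-s'L}L\psi\,ds'$ we find
$\|D\psi\|_p^2\le C\|\psi\|_p\|L\psi\|_p$. The same holds for the adjoint $L^*$.
This gives the first part of (L4) and, after the usual cut-off and absorption,
the first part of (L2). The second part of (L2), with $r=1$, is clear if
$a\ge1/2$; if $b\ge1/2$, multiply $Ly$ by a bump function of $x$ and integrate
between two times. Finally, integrating the ordinary differential equation
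satisfied by $\int\psi\,dx$ gives $\sup_t|\int\psi\,dx|\le C\|L^*\psi\|_1$. For
$\psi\ge0$, the only case we use, the rest of (L4) now follows from
$\int\psi^{1+1/N}dx\le C\int|\nabla\psi|\,dx\,(\int\psi\,dx)^{1/N}$.

The following lemma is known \cite{WZ,LV}. For continuous functions the proof is
short.

\begin{lemma}\label{l:dist}
If $w,w'\in\Sc(O)$, then $L|w-w'|\le\Lambda|w-w'|$ in $O$.
\end{lemma}

\begin{proof}
It suffices to argue near a point where $w\ne w'$. There, possibly after
exchanging $w$ and $w'$, we have $w_i>w_i'$ for some $i$. So
$|w-w'|=w_i-\widehat w_i'$ nearby, and \eqref{ineq} applies.
\end{proof}

\begin{lemma}\label{l:dom}
Let $u$ be a solution in $Q_1$ with $\Lambda\le1$, $|u|\le M$, $u_1\ge1/M$ and
$\sum_{j\ge2}u_j\le\zeta\le M$. Then $\osc_{Q_r}u\le Cr$ for $r\le1$, and there
is $w\in\Sc(Q_{3/4})$ with $|u-w|\le C\zeta e^{-c\sqrt\beta}$. The constants
depend on $M$.
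\end{lemma}

\begin{proof}
By (L3), $u_j\le C\zeta e^{-c\sqrt\beta}$ in $Q_{3/4}$ for $j\ge2$. With a
smaller $c$, the same bound holds for all the interaction terms. Apply (L2), and
take $w=P(H)$, where $LH=\bar f(H)$ in $Q_{3/4}$ and $H=u_1$ on the boundary.
\end{proof}

\paragraph{Barriers.} By \cite{BLWZ,BTWW} (see \cite[Proposition 1.1]{AS}) there
are positive functions $U$ and $V(s)=U(-s)$ on $\R$ such that
\[
U''=UV^2,\quad V''=U^2V,\qquad
U(s)=s+c_0+O(e^{-cs^2}),\quad V(s)=O(e^{-cs^2})\quad(s\to+\infty),
\]
and these expansions can be differentiated. We perturb $(U,V)$ to obtain strict
inequalities. Let $\vartheta(s)=1/\cosh s$, and let $\xi$ be smooth and convex,
with $\xi=0$ on $(-\infty,-1]$ and $\xi''=\vartheta$ on $[0,\infty)$. Note that
$0\le\xi\le CU$. Put
\[
p=K^2U+K\xi-\vartheta,\qquad q(s)=p(-s),\qquad
U_\lambda=U+\lambda p,\qquad V_\lambda=V-\lambda q .
\]

\begin{lemma}\label{l:prof}
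There is $K$ such that, for all small $\lambda>0$,
\[
U_\lambda''-U_\lambda V_\lambda^2\ge\tfrac\lambda4(1+V^2)\vartheta,\qquad
(U_\lambda^+)^2V_\lambda-V_\lambda''\ge\tfrac\lambda4(1+U^2)\vartheta .
\]
\end{lemma}

\begin{proof}
Since $|\vartheta''|\le\vartheta$ and $UV\le C$, for large $K$ we have
\[
p''-V^2p+2UVq\ \ge\ K\xi''+K^2UV^2+(V^2-C)\vartheta\ \ge\ \tfrac12(1+V^2)\vartheta .
\]
In the last step we used the third term for $s\le-R$, with $R$ large and fixed,
the second on $[-R,0]$ and the first for $s\ge0$. The left-hand side is the
coefficient of $\lambda$ in $U_\lambda''-U_\lambda V_\lambda^2$. The remaining
terms, $\lambda^2(2Vpq-Uq^2)-\lambda^3pq^2$, are $O(\lambda^2(1+V^2)\vartheta)$.
The second inequality follows in the same way after the reflection $s\mapsto-s$,
because $(U_\lambda^-)^2V_\lambda\le C\lambda^2\vartheta$.
\end{proof}

We record some direct consequences of the definitions. We have $V_\lambda>0$ and
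$U_\lambda\le CU-\lambda\vartheta$, so that
\begin{equation}\label{tail}
s\le0\ \text{ and }\ U_\lambda(s)\ge0\quad\Longrightarrow\quad
\lambda\le C\vartheta(s).
\end{equation}
Moreover $W=U_\lambda$ and $W=V_\lambda(-\,\cdot)$ both satisfy
\begin{equation}\label{asy}
\begin{aligned}
&|W|+|W'|+|W''|\le C\vartheta&&(s\le0),\\
&W\ge cs,\qquad|W-sW'|\le C,\qquad|W'-1|+|sW''|\le C(\lambda+\vartheta)&&(s\ge0).
\end{aligned}
\end{equation}

The next result allows us to compare $u_1-u_2$ with subsolutions that have no
critical points.

\begin{prop}\label{p:comp}
For every $M$ there is $C$ with the following property. Let $u$ be a solution in
$Q_1$ with $\Lambda\le1/C$ and $\min\{u_1,u_2\}+Z\le\zeta$, where
$\delta\le\zeta\le1/C$. Suppose that in $Q_1$
\[
LH\le\bar f(H),\qquad|DH|\ge1/M,\qquad|H|+|DH|+|DDH|+|LH|+|LDH|\le M .
\]
If $g\ge H$ in $Q_1\setminus Q_{1/2}$, then $g\ge H-C\zeta$ in $Q_1$.
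\end{prop}

\begin{proof}
Changing $\beta$ and $\zeta$ by constant factors, we assume $a_{12}=1$. Let
$\lambda=C_1\zeta$ and $\nu_0=C_2\lambda$, with $C_1,C_2$ large. As long as
$\nu_0$ is small, the constants below do not depend on $C_1,C_2$. For
$0\le\nu\le2M+2$ define
\[
H_\nu=H-\nu\big(1-\Lambda|x|^2/2N\big)-\nu_0(2-|x|^2).
\]
Then $H_\nu\le H-\nu_0$, $|DH_\nu|\ge1/2M$ and $LH_\nu\le\bar f(H_\nu)-\nu_0$. Set
\[
m=\delta|DH_\nu|^{1/2},\qquad s=H_\nu/m,\qquad
\lu=mU_\lambda(s),\qquad\ou=mV_\lambda(s).
\]
By \eqref{asy}, $|\lu-H_\nu^+|+|\ou-H_\nu^-|\le C\lambda$.

\emph{Step 1: differential inequalities.} For any function $W$,
\[
L\big(mW(s)\big)=W'LH_\nu+(W-sW')Lm-\frac{W''}m|DH_\nu-sDm|^2 .
\]
Here $|Dm|+|Lm|\le C\delta$, $\delta|s|\le C$ and
$|DH_\nu|^2/m=\beta m^3\ge c/\delta$. Hence
\[
L\big(mW(s)\big)=-\beta m^3W''+W'LH_\nu+O\big(\delta|W-sW'|+|sW''|\big).
\]
Take $W=U_\lambda$ and use \eqref{asy}. For $s\le0$ the last two terms and
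$f_1(\lu^+)$ are $O((1+|s|)\vartheta)$. For $s\ge0$ the sum of the last two terms
is at most $f_1(\lu)-\nu_0+C(\lambda+\vartheta)$. The case $W=V_\lambda$ is
symmetric. Since $\lambda/\delta\ge C_1$, Lemma \ref{l:prof} gives, almost
everywhere,
\begin{align}
L\lu+\beta\lu\,\ou^2&\le f_1(\lu^+)-c\frac\lambda\delta\vartheta(s)
-\frac{\nu_0}2\mathbf 1_{\{s\ge0\}},\label{sub}\\
L\ou+\beta(\lu^+)^2\ou&\ge f_2(\ou).\label{super}
\end{align}

\emph{Step 2: sliding.} In $Q_1\setminus Q_{1/2}$ we know that $u_1\ge H$ and
$u_2\le H^-+\zeta$. In that set, therefore,
\begin{equation}\label{collar}
\begin{aligned}
&u_1>\lu\ \text{ and }\ u_2\le\zeta&&\text{where }H_\nu\ge-\nu_0/2,\\
&u_2<\ou\ \text{ and }\ \lu<C_0\delta&&\text{where }H_\nu<-\nu_0/2,
\end{aligned}
\end{equation}
for a suitable $C_0$. Fix a smooth $\chi\ge0$, equal to $0$ on $Q_{1/2}$ and to
$1$ outside $Q_{5/8}$. We claim that
\begin{equation}\label{slide}
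u_1\ge\lu-C_0\delta\chi\quad\text{in }Q_1
\end{equation}
for every $\nu$. For $\nu=2M+2$ we have $H_\nu\le-1$, so $\lu<0$ by \eqref{tail}.
Outside $Q_{5/8}$ the inequality is always strict, by \eqref{collar}. It is thus
enough to assume \eqref{slide} for some $\nu$, and to exclude equality at a
point of $\overline Q_{5/8}$.

\emph{Step 3: the other components.} Let $y=(u_2-\ou)^+$. By \eqref{collar} and
\eqref{slide}, $u_1\ge\lu^+$ wherever $y>0$ or $H_\nu\ge0$. Then \eqref{super}
gives $Ly\le\Lambda y-\beta(\lu^+)^2y$, and $y\le2\zeta$ by \eqref{collar} and
(L1). Consequently $Y=y+Z$ satisfies
\[
0\le Y\le3\zeta,\qquad LY+c\beta(H_\nu^+)^2Y\le\Lambda Y\quad\text{in }Q_1 .
\]
Given $z_0\in Q_{7/8}$, consider
\[
B=K_2\delta+\delta\,\chi_1\Big(\frac{1-e^{K_1(H_\nu-2\delta)}}\delta\Big)
+c_1|z-z_0|^2,
\]
where $\chi_1\ge0$ is smooth, vanishes on $(-\infty,0]$ and is the identity on
$[1,\infty)$. On $\{H_\nu<\delta\}$ we have $LB\ge c$, if $K_1$ is large and then
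$c_1$ is small. On $\{H_\nu\ge\delta\}$ we have $|LB|\le C/\delta$, while
$\beta H_\nu^2B\ge K_2/\delta$. So for large $K_2$ the maximum principle gives
$Y\le C\zeta B$. Evaluating at $z_0$ we get $Y\le C\zeta(\delta+H_\nu^-)$ in
$Q_{7/8}$. At a point where $s\ge1$ we now apply (L3), in a cylinder of radius
$cH_\nu$, and conclude that
\begin{equation}\label{Y}
Y\le C\zeta\delta\big(s^-+e^{-cs^2}\big)\quad\text{in }Q_{3/4}.
\end{equation}

\emph{Step 4: there is no contact.} Suppose that equality holds in \eqref{slide}
at $z\in\overline Q_{5/8}$. There $0\le u_1\le\lu\le C\delta U$, and by \eqref{Y}
\[
Lu_1\ge f_1(\lu)-C\delta-\beta\lu\,\ou^2-C\beta\lu(\ou+Y)Y
\ge f_1(\lu)-C\delta-\beta\lu\,\ou^2-C\frac\zeta\delta\vartheta(s).
\]
Subtracting \eqref{sub} we find, almost everywhere near $z$,
\[
L(u_1-\lu+C_0\delta\chi)\ge\frac{c\lambda-C\zeta}\delta\,\vartheta(s)
+\frac{\nu_0}2\mathbf 1_{\{s\ge0\}}-C\delta .
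\]
Near $z$ the right-hand side exceeds a positive constant. This is clear if
$s(z)>0$; otherwise $\delta\le\lambda\le C\vartheta(s(z))$ by \eqref{tail}, and
$C_1$ is large. A strict supersolution has no interior minimum, so we have
reached a contradiction.

Thus \eqref{slide} holds for $\nu=0$, and so does the bound $y\le2\zeta$. In
$Q_{1/2}$ we obtain $g\ge\lu-\ou-2\zeta\ge H-2\nu_0-C\lambda$.
\end{proof}

\section{Uniform estimates}\label{s:unif}

We denote by $\Lc$ the class of locally uniform limits of solutions $u_n$ for
which $\beta_n\to\infty$, $\Lambda_n$ is bounded, and the operators and the
nonlinearities converge. If $\Lambda_n\to0$ we say that the limit is in $\Lc_0$.
Both classes are invariant under rescaling. By a diagonal argument, $\Lc_0$ is
closed under locally uniform convergence.

\begin{lemma}\label{l:limit}
Every $w\in\Lc$ belongs to $\Sc$, and $Lw_i=f_i(w_i)$ in $\{w_i>0\}$.
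\end{lemma}

\begin{proof}
The inequality $Lw_i\le f_i(w_i)$ passes to the limit. By Lemma \ref{l:dom}, $w$
is segregated and the equation holds in $\{w_i>0\}$. Set $y=\widehat w_1$ and
$F=f_1(w_1)-\sum_{j\ge2}f_j(w_j)$. Then $Ly=F$ where $y\ne0$, and $F=0$ where
$y=0$. We must prove that $Ly\ge F$.

\emph{Step 1: if a smooth $\varphi$ touches $y$ from below at a zero of $y$, say
the origin, and $D\varphi(0)\ne0$, then $L\varphi(0)\ge0$.} Suppose not. Near the
origin, $w_1-\varphi$ is a nonnegative strict supersolution in $\{\varphi>0\}$.
Hopf's lemma gives $w_1\ge(1+2\kappa)\varphi^+$ near $0$, for some $\kappa>0$.
Also $\sum_{j\ge2}w_j\le\varphi^-$. For $j\ge2$ consider the nondecreasing
functions
\[
b_j(r)=\sup_{Q_r\cap\{\varphi<0\}}w_j/|\varphi|\le1 .
\]
After $(r,r)$-rescaling, $\{\varphi<0\}$ is smoothly close to a half-space and
contains a fixed cylinder $E\Subset Q_1$, which we take in $\{t<-1/2\}$ if $a=0$.
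Of any two indices, one has $w_j=0$ on at least half of $E$. For this index the
rescaling of $b_j(r)|\varphi|-w_j$ is nonnegative, is a supersolution up to an
error $O(r)$, and is at least $cb_j(r)$ on half of $E$. The weak Harnack
inequality and Hopf's lemma yield $b_j(\theta r)\le(1-c)b_j(r)+Cr$, with
$\theta,c,C$ independent of $r$. (The rescaled operators are uniformly elliptic,
or all equal to the heat operator.) It follows that $b_j(0^+)=0$ for all $j\ge2$
except at most one, say $j=2$.

As $r\to0$, the rescaled operators tend to $\bar L=-\Delta_{x,t}$ if $a>0$, and
equal $\bar L=\partial_t-\Delta$ if $a=0$. The rescalings of $\varphi$ tend to a
linear function $\ell$ with $\bar L\ell=0$ and $D\ell\ne0$. Those of $w$ satisfy,
in $Q_1$,
\[
\sum_{j\ge3}w_j=o(1),\qquad w_1-w_2\ge(1+\kappa)\ell+\kappa|\ell|-o(1).
\]
Let $H=(1+\kappa)\ell+\eta(K\ell^2-|z|^2+1/32)$, with $K$ so large that
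$\bar LH\le-\eta$, and $\eta>0$ so small that $\eta K\ell^2\le\kappa|\ell|$.
Outside $Q_{1/2}$ we have $|z|\ge1/4$. Hence, for $r$ small and then $n$ large,
Proposition \ref{p:comp} applies to $H$ and the rescaled $u_n$, with $\zeta$ as
small as we like. In the limit it gives $0\ge\eta/32-C\zeta$, which is absurd.

\emph{Step 2: critical points.} We use a device from \cite{BG,JJ}. Working
locally, let
\[
y_\eta(x,t)=\min_{(x',t')}\big\{y(x',t')+\eta^{-1}(|x-x'|^4+|t-t'|^2)\big\}.
\]
This function is semiconcave, so the singular part of $Ly_\eta$ is nonnegative.
Since we can let $\eta\to0$ afterwards, it suffices to show that
$Ly_\eta(z)\ge F(z')$ for almost every $z$, where $z'$ is a minimizing point.
The second order jet of $y_\eta$ at $z$ is a subjet of $y$ at $z'$. So the
inequality holds if $y(z')\ne0$, and by Step 1 also if $Dy_\eta(z)\ne0$. Almost
everywhere on $\{Dy_\eta=0\}$ the derivatives of $Dy_\eta$ vanish, and
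$Ly_\eta=b\,\partial_ty_\eta$. This is zero if $a>0$.

It remains to exclude that $a=0$, $y(z')=0$, $\nabla y_\eta(z)=0$ and
$\partial_ty_\eta(z)<0$. In that case $x'=x$. Moving $z'$ to the origin, we get
$y(x,t)\ge c|t|-C|x|^4$ for small $|x|$ and small $t<0$. So, for such $t$, $w_1$
is a positive solution in $\{|x|\le R(t)\}$, where $R^2=c'|t|^{1/2}$. With
$X=1-|x|^2/R^2\in[0,1]$ we have
\[
(\partial_t-\Delta)X^2\le R^{-2}\big(4NX-8(1-X)\big)\le CR^{-2}X^2 .
\]
Hence $w_1\ge cX^2\exp\big(-\int_{t_0}^t(\Lambda+CR^{-2})\big)$ for $t_0<t<0$.
As $R^{-2}$ is integrable, $w_1(0)>0$, a contradiction.
\end{proof}

Compactness follows from a blow-up argument of the type used in \cite{NTTV,DWZ1}.

\begin{lemma}\label{l:equi}
The solutions in $Q_1$ with $|u|\le1$ and $\Lambda\le1$ are locally
equicontinuous.
\end{lemma}

\begin{proof}
Call a cylinder $Q$ \emph{rough} if $\osc_Qu>\frac1{2k}\sup_Q|u|$. On any other
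cylinder one component is at least $\frac1{2k}\sup_Q|u|$, and Lemma \ref{l:dom}
applies. So it suffices to bound, for some small $\alpha>0$,
\[
\sup\Big\{(\rho(z)/r)^\alpha\sup_{Q_r(z)}|u|\ :\ Q_r(z)\text{ rough},\
r\le\rho(z)/4\Big\},\qquad\rho(z)=1-d(z,0).
\]
This number is finite for each $u$, by (L2). Suppose that it diverges along a
sequence. Choose almost maximizing cylinders and rescale them to $Q_1$, with
$\sup_{Q_1}|u_n|=1$. The new domains exhaust $\R^{N+1}$, $\Lambda_n\to0$, and in
any bounded region $|u_n|\le4r^\alpha$ on rough cylinders of radius $r$, for
large $n$. By the same alternative as before, the $u_n$ are locally bounded and
equicontinuous. They converge to a nonconstant $u$ with
$\sup_{Q_R}|u|\le4R^\alpha$ for $R\ge1$. Let $\beta_n\to\beta\in[0,\infty]$.

If $\beta=0$, or if only one component of $u$ is nontrivial, then $Lu=0$ (by
Lemma \ref{l:limit} when $\beta=\infty$), and $u$ is constant by (L2). So let
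$\beta>0$ and $u_1,u_2\not\equiv0$. Put $M_i(R)=\sup_{Q_R}u_i$. Given a large
$R_0$, let $R$ maximize $R^{-3\alpha}M_1(R)M_2(R)$ on $[R_0,\infty)$, and let
$y_i$ be the $(R,M_i(R))$-rescaling of $u_i$. These are subsolutions with
$\max_{\overline Q_1}y_i=1$ and $y_i\le Y:=(1+|z|)^{3\alpha}$.

Let $\Gamma$ be the average of the kernels \eqref{kernel} over $s\in[1,8]$. It is
a probability density with bounded moments, and $\Gamma\ge c$ on
$\overline B_2\times[3,6]$, uniformly in $L$. Evaluating $y_i\le\Gamma*y_i$ at a
maximum point in $\overline Q_1$ we get, with $E=B_1\times(-5,-4)$,
\[
c\int_E(Y-y_i)\le\max_{\overline Q_1}\Gamma*Y-1 .
\]
The right-hand side tends to $0$ with $\alpha$, uniformly in $L$. So for a
universal $\alpha$ we have $y_1,y_2\ge1/2$ on half of $E$. If $\beta=\infty$ this
contradicts segregation. If $\beta<\infty$, testing the equation of $y_1$ with a
cut-off gives $\beta R^2M_2(R)^2\int_Ey_1y_2^2\le C$, which fails for large $R_0$.
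\end{proof}

We turn to flat interfaces.

\begin{lemma}\label{l:lin}
Given $M,\eta>0$ there is $\omega_0>0$ with the following property. Let $u$ be a
solution in $Q_1$, and suppose that there
\[
LH=\bar f(H),\qquad|H|\le M,\qquad\tfrac12\le|DH|\le2,\qquad|u-P(H)|\le\omega .
\]
If $\omega$, $\Lambda$ and $\delta/\omega$ are at most $\omega_0$, then
$|u-P(H')|\le\eta\omega$ in $Q_{1/2}$ for some solution of $LH'=\bar f(H')$ in
$Q_{1/2}$.
\end{lemma}

\begin{proof}
Take a sequence with $\omega_n,\Lambda_n,\delta_n/\omega_n\to0$. Differentiating
the equation and using (L2), we see that $L_nDH_n$ and $DDH_n$ are locally
bounded. Also $H_n\to H$ and $DH_n\to DH$ locally uniformly, where $LH=0$. In
particular $\{H=0\}$ is a null set. We use upper and lower relaxed limits, and
the following consequence of the mean value inequality: a bounded, nonnegative,
upper semicontinuous subsolution which vanishes almost everywhere vanishes
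identically.

On compact subsets of $\{H\ne0\}$, all the components but one, and all the
interaction terms, are $O(e^{-c\sqrt{\beta_n}})=o(\omega_n)$. Hence the upper
limit of $Z_n/\omega_n$, being a subsolution, is zero. Next consider the
$(\omega_n,\omega_n)$-rescalings of $u_n$ at points $z_n$ of a compact set. Their
oscillation on $Q_1$ is bounded and their coupling $\beta_n\omega_n^4$ diverges.
If they are bounded, they converge to a segregated function, by Lemmas
\ref{l:limit} and \ref{l:equi}. If not, one of the first two components is at
least $1$, the other is at most $1$, and (L3) applies. Altogether,
\begin{equation}\label{small}
\min\{u_{n,1},u_{n,2}\}+Z_n=o(\omega_n)\quad\text{locally uniformly in }Q_1 .
\end{equation}

Let $\phi_n=(g_n-H_n)/\omega_n$, so that $|\phi_n|\le1$. On compact subsets of
$\{H\ne0\}$ we have $L_n\phi_n\to0$, and we may assume that $\phi_n$ converges
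uniformly there. We claim that the lower limit $\phi_*$ is a viscosity
supersolution in $Q_1$. Otherwise some smooth $\psi$ with $L\psi(z_0)<0$ touches
it strictly from below at $z_0$. For suitable small $r,c>0$ and large $n$, the
function $\widetilde H=H_n+\omega_n(\psi+c)$ satisfies
$L_n\widetilde H\le\bar f_n(\widetilde H)$ in $Q_r(z_0)$, and lies below $g_n$ in
$Q_r(z_0)\setminus Q_{r/2}(z_0)$. Proposition \ref{p:comp} and \eqref{small} give
$\phi_n\ge\psi+c-o(1)$ in $Q_r(z_0)$, a contradiction.

By symmetry the upper limit $\phi^*$ is a subsolution. Then $\phi^*-\phi_*$ is a
subsolution vanishing almost everywhere. So $\phi_n$ converges locally uniformly
to a smooth $\phi$ with $L\phi=0$. The function $H_n+\omega_n\phi$ solves the
equation in $Q_{1/2}$ up to an error $o(\omega_n)$, and by (L1) it is within
$o(\omega_n)$ of an exact solution $H_n'$. By \eqref{small},
$|u_n-P(H_n')|=o(\omega_n)$.
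\end{proof}

\begin{cor}\label{c:flat}
There are $\eta_0,C>0$ such that the following holds. Let $u$ be a solution in
$Q_1$ and let $\ell$ be linear, with $|D\ell|=1$. If $\Lambda$, $\delta$,
$|L\ell|$ and $\sup_{Q_1}|u-P(\ell)|$ are at most $\eta_0$, then for
$z\in Q_{1/4}$ and $r\le1/4$
\[
\osc_{Q_r(z)}u\le Cr,\qquad\min\{u_1(z),u_2(z)\}+Z(z)\le C\delta .
\]
\end{cor}

\begin{proof}
By (L2), fix $M\ge4$ such that $|DH|\le2$ and $|LH|\le1$ imply
$\osc_{Q_1}H\le M/2$. Take $\omega_0$ from Lemma \ref{l:lin} with $\eta=1/8$, then
$\omega_*$ small, and finally $\eta_0$ small. For $m\ge1$ let
\[
r_m=4^{-m},\qquad\omega_m=2^{-m}\omega_*+\delta/(\omega_0r_m).
\]
We construct solutions $H_m$ of $LH=\bar f(H)$ such that, in $Q_{r_m}(z)$,
\[
|u-P(H_m)|\le r_m\omega_m,\qquad|H_m|\le5Mr_m,\qquad
\big||DH_m|-1\big|\le C\sum_{l\le m}\omega_l .
\]
For $H_1$ take the solution in $Q_1$ with boundary values $\ell$. As long as
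$\delta\le\omega_0\omega_*r_m$ and $|H_m|\le Mr_m$, we have
$\sum_{l\le m+1}\omega_l\le C\omega_*$, and Lemma \ref{l:lin} applies to the
$(r_m,r_m)$-rescaling. It provides $H_{m+1}$ with
$|H_{m+1}-H_m|\le2r_m\omega_m$ in $Q_{r_m/2}(z)$, and (L2) completes the
inductive step.

Let $m$ be the index at which the process stops. Then $|u|\le Cr_l$ in
$Q_{r_l}(z)$ for $l\le m$, which settles the radii $r\ge r_m$. If
$\delta>\omega_0\omega_*r_m$, then $|u(z)|\le C\delta$; moreover the rescaled
coupling is bounded, so (L2) covers the smaller radii. Otherwise
$|H_m|\ge Mr_m/2$ throughout $Q_{r_m}(z)$, and both assertions follow from Lemma
\ref{l:dom} and (L3).
\end{proof}

For $w\in\Lc_0$, let $\Sigma(w)$ be the set of points $z$ with
$\sup_{Q_r(z)}|w|=o(r)$ as $r\to0$. The other zeros of $w$ will be called
\emph{regular}. The use of subsolutions in part (i) below is familiar for maps
into CAT(0) spaces; compare \cite{ZZ,LW}.

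\begin{lemma}\label{l:struct}
\begin{itemize}
\item[(i)] Let $w\in\Lc$ with $|w|\le1$ in $Q_1$ and $\Lambda\le1$. For every
unit vector $e\in\R^{N+1}$ we have $L|\partial_ew|\le\Lambda|\partial_ew|$, and
$|\partial_ew|\le C(L)$ in $Q_{1/2}$.
\item[(ii)] Near a regular zero of $w\in\Lc_0$ we have, after relabelling,
$w=P(H)$ with $LH=0$ and $DH\ne0$.
\item[(iii)] If $w_n\to w$ in $\Lc_0$ and $\Sigma(w_n)\ni z_n\to z$, an interior
point, then $z\in\Sigma(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\chi$ be a cut-off. Testing the approximating systems with $\chi^2u_i$
gives local $L^1$ bounds for $|Du_i|^2$ and $\beta u_i^2u_j^2$, $i\ne j$. If
$b\ge1/2$, testing with $\chi^2\partial_tu_i$ and summing over $i$ then bounds
$\partial_tu$ in $L^2_{\rm loc}$. So $w$ is bounded in $H^1(Q_{3/4})$. Now apply
Lemma \ref{l:dist} to $w$ and its translates, and use the local boundedness of
subsolutions.

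(ii) Let the zero be the origin. By (i), a sequence of $(r,r)$-rescalings
converges to some $\bar w\not\equiv0$ with $\bar w(0)=0$. If $a=0$, $\bar w$ does
not depend on $t$. In all cases $\bar w_i$ is harmonic where it is positive. The
function $|Dw|=\sup_e|e\cdot Dw|$ is a bounded subsolution. By the mean value
inequality for its upper semicontinuous representative, its dilations converge
in measure to a constant (in $\{t<0\}$ if $a=0$). Hence $|D\bar w|$ is constant
on $\{\bar w\ne0\}$. A harmonic function whose gradient has constant length is
affine, so each connected component of $\{\bar w\ne0\}$ is a half-space. Since
$\bar w\in\Sc$, there must be two adjacent half-spaces, carrying different
components with equal slopes. That is, $\bar w=P(\ell)$ with $\ell$ linear.

A suitable rescaling of $w$ is therefore as close as we wish to $P(\ell)$, with
$|D\ell|=1$ and $L\ell$ small. Corollary \ref{c:flat}, applied to the
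approximating solutions, shows that $w_j=0$ in $Q_{1/4}$ for $j\ge3$. Then
$H=w_1-w_2$ solves $LH=0$ by \eqref{ineq}, and $DH\ne0$ in $Q_{1/8}$ by (L2).

(iii) If $z$ were regular, the last argument would apply to $w_n$, for large $n$,
in a fixed neighbourhood of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lip}]
Put $[u]=\sup_{r\le1}r^{-1}\osc_{Q_r}u$. Let $K_n(B)$ be the supremum of $[u]$
over the solutions in $Q_1$ with $|u|\le1$, $\Lambda\le1/n$ and $\beta\le B$. It
is finite by (L2). By scaling, it suffices to show that $K_n$ is a bounded
function for some $n$. If not, choose $B_n$ with $K_n:=K_n(B_n)\ge n$, and
admissible $u_n$ with $[u_n]\ge K_n/2$. Then $\beta_n\to\infty$, and
$u_n\to w\in\Lc_0$ by Lemma \ref{l:equi}.

If $w(0)\ne0$, or if $0$ is a regular zero, then $[u_n]$ is bounded, by Lemma
\ref{l:dom} or by Corollary \ref{c:flat} respectively. If $0\in\Sigma(w)$, there
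is $r<1$ such that $|u_n|\le r/4$ in $Q_r$ for large $n$. The $(r,r/4)$-rescaling
of $u_n$ is again admissible. Hence $K_n/2\le[u_n]\le\max\{2/r,K_n/4\}$, which is
false for large $n$.
\end{proof}

\section{The distance to segregated solutions}\label{s:def}

The proof of Theorem \ref{t:def} needs two facts about $\Sigma(w)$.

\begin{lemma}\label{l:decay}
There are $\alpha\in(0,1]$ and $C$ such that, for $w\in\Lc_0$, $z\in\Sigma(w)$
and $r\le1$,
\[
\sup_{Q_r(z)}|w|\le Cr^{1+\alpha}\sup_{Q_1(z)}|w| .
\]
\end{lemma}

\begin{proof}
By iteration it suffices to find $\theta\in(0,1)$ such that $0\in\Sigma(w)$ and
$|w|\le1$ in $Q_1$ imply $|w|\le\theta/2$ in $Q_\theta$. Suppose that this fails
for $w_n$ and $\theta_n\to0$. Then $w_n\to w$ with $0\in\Sigma(w)$. Given
$\eta>0$, there is thus $r$ such that $|w_n|\le\eta r$ in $Q_r$ for large $n$.
The Lipschitz bound just proved gives $|w_n|\le C\eta\theta_n$ in $Q_{\theta_n}$,
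a contradiction for small $\eta$.
\end{proof}

The second fact is a dimension bound of the kind found in \cite{CL,CKL,TT,DWZ2}.
We derive the form we need from the following case of \cite[Theorem 1.1]{TT}.
\emph{Let $W\not\equiv0$ be nonnegative, segregated and locally Lipschitz in
$\R^n$, $n\ge2$, with $\Delta W_i=cW_i$ in $\{W_i>0\}$. Assume the Pohozaev
identity
$\dv\sum_i(2\nabla W_i\otimes\nabla W_i-|\nabla W_i|^2\,\mathrm{Id})
=2c\sum_iW_i\nabla W_i$. Then, outside a set of Hausdorff dimension at most
$n-2$, the set $\{W=0\}$ is a hypersurface on which $|\nabla W|$ has nonzero
one-sided limits.}

\begin{lemma}\label{l:dim}
Let $w\in\Lc_0$ be defined in $\R^{N+1}$, with $w\not\equiv0$ and
$\sup_{Q_R}|w|\le CR^6$ for $R\ge1$. For every $\gamma>0$, each compact subset of
$\Sigma(w)$ can be covered by finitely many cylinders $Q_{r_j}(z_j)$, centered in
it, with $\max_jr_j$ and $\sum_jr_j^{\gamma-2}|Q_{r_j}|$ arbitrarily small.
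\end{lemma}

\begin{proof}
Off the closed set $\Sigma=\Sigma(w)$ we have locally $w=P(H)$ with $LH=0$, up to
relabelling. Thus quadratic expressions such as
$\partial_ew\cdot\partial_{e'}w$ are smooth there. Caccioppoli's inequality for
the subsolutions $|\partial_ew|$ shows that $D\partial_eH$ is square integrable
on bounded subsets of the complement of $\Sigma$. Moreover $\partial_tw$ is
locally bounded, and $w$ and $Dw$ tend to zero at $\Sigma$, by the Lipschitz
bound. Now, if a continuous function vanishes on $\Sigma$, is smooth elsewhere,
and has an integrable partial derivative off $\Sigma$, then truncation shows that
this derivative, extended by zero, is the distributional one. Consequently the
identities used below, which are classical off $\Sigma$, hold in the whole space.

Suppose $a>0$. In the variables $(x,t/\sqrt a)$, the function $W=e^{-bt/2a}w$
satisfies the hypotheses of the quoted theorem, with $c=b^2/4a$. Hence
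$\dim\Sigma\le N-1$. This is the claim, since $|Q_r|\le Cr^{N+1}$ for $r\le1$.

Suppose $a=0$. We must show that the parabolic Hausdorff dimension of $\Sigma$ is
at most $N$. With Euclidean norms, we have
\begin{gather*}
(\partial_t-\Delta)|w|^2=-2|\nabla w|^2,\qquad
\partial_t|\nabla w|^2=2\dv(\partial_tw\cdot\nabla w)-2|\partial_tw|^2,\\
2\dv(\partial_{x_l}w\cdot\nabla w)-\partial_{x_l}|\nabla w|^2
=2\,\partial_tw\cdot\partial_{x_l}w .
\end{gather*}
These are the identities on which Poon's frequency formula \cite{P} is based. It
says that
\[
I(r)=\int|w|^2(x_0+x,t_0-r^2)\,G_{r^2}(x)\,dx
\]
is nondecreasing, that $\log I$ is a convex function of $\log r$ where $I>0$, and
that it is affine only if $w$ is parabolically homogeneous about $(x_0,t_0)$ for
$t<t_0$. Since $|w|$ is subcaloric and $w\not\equiv0$, $I$ is positive for large
$r$, and by convexity for all $r$. The growth assumption and convexity give
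$I(Rr)\le R^{12}I(r)$ for $R\ge1$. Comparison with the heat flow starting at time
$t_0-4r^2$, and the Cauchy--Schwarz inequality, give
$\sup_{Q_r(z_0)}|w|^2\le CI(2r)$.

It follows that, along any sequence $r\to0$, a subsequence of the
$(r,\sqrt{I(r)})$-rescalings converges to a function satisfying the hypotheses of
the lemma. This blow-up is homogeneous for $t<0$. By Lemma \ref{l:dist}, applied
to it and its dilations, it is homogeneous for all $t$.

We conclude with Federer's reduction. Suppose that the parabolic measure
$\mathcal H^s(\Sigma)$ is positive for some $s>N$. Blow up at a point where the
content $\mathcal H^s_\infty$ of $\Sigma$ has positive upper density, along radii
realizing it. By Lemma \ref{l:struct}(iii) we get a homogeneous $w'$ with
$\mathcal H^s(\Sigma(w'))>0$. As $\mathcal H^s(\{t=0\})=0$, we can repeat this at
a point with $t_0\ne0$, and obtain $w''$ with $\mathcal H^s(\Sigma(w''))>0$.
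Rescaling Euler's relation $x\cdot\nabla w'+2t\,\partial_tw'=\kappa w'$ at that
point shows that $\partial_tw''=0$. Thus $\Sigma(w'')=\Sigma''\times\R$. By the
quoted theorem in $\R^{N+1}$, $\dim\Sigma''\le N-2$, and $\Sigma''=\emptyset$ if
$N=1$. So $\mathcal H^s(\Sigma(w''))=0$, a contradiction.
\end{proof}

For a solution $u$ and an open set $O$, we define the \emph{defect} $\df(u,O)$ as
the least $e\ge0$ such that
\begin{equation}\label{def}
J(\psi):=\int|u-w|\,(L^*\psi-\Lambda\psi)\le e\,\|L^*\psi\|_1
\end{equation}
for all nonnegative $\psi\in C_c^\infty(O)$ and all $w$ of class $\Sc$ in a
neighbourhood of the support of $\psi$. The defect increases with $O$, and an
$(r,M)$-rescaling divides it by $M$. If $\Lambda\le1$, Lemma \ref{l:dist} and (L4)
give
\begin{equation}\label{near}
\df(u,Q_1)\le C\sup_{Q_1}|u-w'|\qquad\text{for every }w'\in\Sc(Q_1).
\end{equation}
Moreover, for every $w\in\Sc(O)$ there is $h$ with
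\begin{equation}\label{corr}
L(|u-w|+h)\le\Lambda|u-w|\ \text{ in }O,\qquad\|h\|_\infty\le\df(u,O).
\end{equation}
Indeed, by \eqref{def} the functional
$\phi\mapsto\inf_{\psi\ge0}\{e\|\phi-L^*\psi\|_1-J(\psi)\}$ is finite and
sublinear on $L^1(O)$. By the Hahn--Banach theorem it dominates a linear
functional, which is represented by the required $h$.

\begin{proof}[Proof of Theorem \ref{t:def}]
Let $\mathcal C_n$ be the set of solutions in $Q_n$ with $\Lambda\le1/n$ and
$\sup_{Q_R}|u|\le R^6$ for $1\le R\le n$. We claim that, for some $n$,
$\beta^{1/4}\df(u,Q_1)$ is bounded on $\mathcal C_n$. By (L4) and
\begin{equation}\label{leib}
L^*(\chi\psi)=\chi L^*\psi-2D\chi\cdot D\psi+\psi L^*\chi,
\end{equation}
bounds on the defect can be patched with a partition of unity. So the claim
implies the theorem, through scaling and \eqref{corr}. It also implies that
\begin{equation}\label{scaled}
\df(u,Q_{r/2}(z))\le C\delta\,(M/r)^{1/2}\qquad
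\text{if }|u|\le M\text{ in }Q_r(z)\text{ and }\Lambda r^2\le1 .
\end{equation}

Suppose that the claim is false. The supremum of $\beta^{1/4}\df(u,Q_1)$ over
the $u\in\mathcal C_n$ with $\beta\le B$ is finite, by \eqref{near} with $w'=0$.
Choose $B=B_n$ so that this supremum, $E_n$, is at least $n$, and choose an
admissible $u_n$ with
\[
e_n:=\df(u_n,Q_1)\ge E_n\delta_n/2 .
\]
Then $\beta_n\to\infty$, $\delta_n=o(e_n)$, and $u_n\to w\in\Lc_0$ locally
uniformly in $\R^{N+1}$. Let $z\in\overline Q_1$, $r\le1/2$ and $rM\le1$. If the
$(r,M)$-rescaling of $u_n$ at $z$ belongs to $\mathcal C_n$, then it is
admissible, and therefore
\begin{equation}\label{self}
\df(u_n,Q_r(z))\le ME_n(\beta_nr^2M^2)^{-1/4}\le2e_n(M/r)^{1/2}.
\end{equation}

\emph{Step 1: every $z\in\overline Q_1\setminus\Sigma(w)$ has a neighbourhood on
which the defect of $u_n$ is $o(e_n)$.} If $w(z)\ne0$, this follows from Lemma
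\ref{l:dom} and \eqref{near}. Let $z$ be a regular zero, with $w=P(H)$ nearby.
Fix a small cylinder $Q$ centered at $z$, on which $|DH|$ is almost constant and,
by Corollary \ref{c:flat}, $|u_n-P(g_n)|\le C\delta_n$. By \eqref{self} with
$M=64$, $\df(u_n,Q)\le C_Qe_n$. Solve $L_nH_n=\bar f_n(H_n)$ in $Q$ with boundary
values $g_n$. Then $H_n\to H$ uniformly, and $DH_n\to DH$ locally uniformly. From
\eqref{corr}, applied to $P(H_n)$, and (L1) we get
$\sup_Q|u_n-P(H_n)|=O(e_n)$. Hence
\[
\omega_n:=\sup_Q|u_n-P(H_n)|+\sqrt{\delta_ne_n}
\]
satisfies $\omega_n\to0$, $\omega_n=O(e_n)$ and $\delta_n=o(\omega_n)$. By Lemma
\ref{l:lin}, on a smaller cylinder $u_n$ is within $o(e_n)$ of an element of
$\Sc$. Now use \eqref{near}.

\emph{Step 2: the singular set.} Let $\alpha$ be as in Lemma \ref{l:decay} if
$w\not\equiv0$, and let $\alpha=5$ if $w\equiv0$. Put $\gamma=\alpha/2$. For
$z\in\Sigma(w)\cap\overline Q_1$, a fixed small $r$ and large $n$, we can take
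$M=Cr^{1+\alpha}$ in \eqref{self}. Indeed, the required bound on $Q_{Rr}(z)$
comes from the decay of $w$ if $Rr\le1$, and from the growth of $u_n$ if
$Rr\ge1$. Thus
\begin{equation}\label{gain}
\df(u_n,Q_r(z))\le Cr^\gamma e_n\qquad\text{for large }n,
\end{equation}
with $C$ independent of $r$ and $z$. Doubling $r$, we may regard these as
cylinders of the limit operator.

The set $\Sigma(w)\cap\overline Q_1$ has finite covers by cylinders
$Q_{r_j/2}(z_j)$, centered in it, for which
\[
\bar r=\max_jr_j\qquad\text{and}\qquad S=\sum_jr_j^{\gamma-2}|Q_{r_j}|
\]
are arbitrarily small. This is Lemma \ref{l:dim} if $w\not\equiv0$, and is obvious
otherwise, since then $\gamma>2$. We may take the radii dyadic and nonincreasing
in $j$, and assume that the cylinders $Q^j=Q_{r_j}(z_j)$ of equal radius have
bounded overlap. Then $\sum_jr_j^\gamma\mathbf 1_{Q^j}\le C\bar r^\gamma$.

As in \cite{HP}, take standard cut-offs $\eta_j\in C_c^\infty(Q^j)$, equal to $1$
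on $Q_{r_j/2}(z_j)$, and set $\chi_j=\eta_j\prod_{l<j}(1-\eta_l)$. For large $n$
we have $|D\chi_j|\le C/r_j$ and $|L_n^*\chi_j|\le C/r_j^2$. The function
$1-\sum_j\chi_j$ vanishes near $\Sigma(w)\cap\overline Q_1$, so it splits into
finitely many pieces to which Step 1 applies. Let $J_n$ be any functionals as in
\eqref{def} for $u_n$, and let $\phi_n\ge0$ be corresponding test functions in
$Q_1$ with $\|L_n^*\phi_n\|_1\le3$. From \eqref{leib} and \eqref{gain} we obtain
\begin{equation}\label{sum}
\frac{J_n(\phi_n)}{e_n}\le o(1)+C\bar r^\gamma
+C\sum_jr_j^\gamma\int_{Q^j}\Big(\frac{|D\phi_n|}{r_j}+\frac{\phi_n}{r_j^2}\Big),
\end{equation}
where $C$ does not depend on the cover.

\emph{Step 3: conclusion.} Choose $J_n$ and $\psi_n\ge0$ with
$\|L_n^*\psi_n\|_1=1$ and $J_n(\psi_n)\ge e_n/2$. For $K\ge1$ let
$T(s)=K(1-e^{-s/K})$, and split $\psi_n$ into $\psi_n'=T(\psi_n)$ and
$\psi_n''=\psi_n-\psi_n'$. The function
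$L_n^*\psi_n'=T'L_n^*\psi_n+|T''||D\psi_n|^2$ has zero integral. Hence
\[
\|L_n^*\psi_n'\|_1\le2,\qquad\|L_n^*\psi_n''\|_1\le3,\qquad
\int|D\psi_n'|^2=\int\psi_n'L_n^*\psi_n'\le2K .
\]
Since $0\le\psi_n''\le K^{-1/N}\psi_n^{1+1/N}$, (L4) gives
$\|\psi_n''\|_1+\|D\psi_n''\|_1\le CK^{-1/(2N)}$. We first fix a cover with
$\bar r$ small, and then $K$ so large that \eqref{sum} yields
$\limsup J_n(\psi_n'')/e_n\le1/8$. For $\psi_n'$ we use a second cover. As
$|D\psi_n'|/r_j\le|D\psi_n'|^2+r_j^{-2}$ and $\psi_n'\le K$, \eqref{sum} gives
\[
\limsup J_n(\psi_n')/e_n\le CK(\bar r^\gamma+S),
\]
which is at most $1/8$ for a suitable cover. This contradicts
$J_n(\psi_n)\ge e_n/2$.
\end{proof}

\section{The double limit}\label{s:lim}

We return to the operator $L_\eps$ and its cylinders.

\begin{proof}[Proof of Theorem \ref{t:main}, (i) and (ii)]
Part (i) follows from the bound in $\UU$, Theorem \ref{t:lip} and Lemma
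\ref{l:limit}. If $w,w'$ are two limits in $\UU_{v_0,g_0}$, then
$e^{-\Lambda t}|w-w'|$ is subcaloric by Lemma \ref{l:dist}, and has zero trace on
the parabolic boundary. So $w=w'$.
\end{proof}

From now on the hypotheses of (iii) are in force, and $v$ is a solution of
\eqref{sys}--\eqref{bc} as in that statement. Minimizers are such solutions, by
linear regularity theory. Let $\mu=2\Lambda+2$. We may assume $\eps\mu\le1/4$,
since otherwise \eqref{rate} is trivial. For $\eps>0$ let $w^\eps$ be a limit of
minimizers along a sequence $\beta_n\to\infty$, and let $w^0=w$. As above,
$w^\eps\in\Sc_\eps\cap\UU_{v_0,g_0}$. We shall estimate $v-w^\eps$ and $w^\eps-w$
separately.

The $d$-distance to the boundary of $\Omega\times\R^+$ is
\[
\rho=\min\{\dist(x,\partial\Omega),\rho_0(t)\},\qquad\rho_0(t)=t/\sqrt{\eps+t}.
\]
Let $\varphi_1>0$ be the first Dirichlet eigenfunction of $\Omega$, and let
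$B=\min\{\varphi_1^\sigma,\rho_0^\sigma\}$. We have
$-\Delta\varphi_1^\sigma\ge c\varphi_1^{\sigma-2}$, and $\rho_0$ is concave with
$\rho_0'\ge\rho_0/2t$. Therefore
\begin{equation}\label{B}
c\rho^\sigma\le B\le C\rho^\sigma,\qquad
(-\eps\partial_{tt}+b\,\partial_t-\Delta)B\ge c\rho^{\sigma-2}\quad
\text{for }\tfrac12\le b\le1 .
\end{equation}
Given $\phi\in C^\sigma(\overline\Omega)$, a Whitney partition of unity produces
$\widetilde\phi(x,t)$ with $|\widetilde\phi-\phi|\le C\rho^\sigma$ and
$|L_\eps\widetilde\phi|\le C\rho^{\sigma-2}$. Comparing with
$\widetilde\phi+CB+\eta e^{\mu t}$ and letting $\eta\to0$, we see that a bounded
$y$ with $L_\eps y\le C$ and boundary values $\phi$ satisfies
$y\le\phi+C\rho^\sigma$. (If the boundary values are traces, compare $y$ first
with the solution of the linear problem, which is continuous up to the
boundary.) We apply this to $v_i$, $w_i^\eps$ and $-\widehat w_i^\eps$, and obtain
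\begin{equation}\label{mod}
v_i\le v_{0i}+C\rho^\sigma,\qquad|w^\eps-v_0|\le C\rho^\sigma .
\end{equation}

\begin{lemma}\label{l:beta}
$|v-w^\eps|\le Ce^{\mu t}\beta^{-\sigma/(2+2\sigma)}$.
\end{lemma}

\begin{proof}
Put $r_0=\beta^{-1/(2+2\sigma)}$, $\gamma=(1-\sigma)/2$, $\Theta=|v-w^\eps|$ and
\[
\Psi=e^{\mu t}\big(2-(1+B/r_0^\sigma)^{-\gamma/\sigma}\big).
\]
The second factor is an increasing concave function of $B$, with values in
$[1,2]$. By \eqref{B} with $b=1-2\eps\mu$,
\begin{equation}\label{Psi}
L_\eps\Psi\ge\Lambda\Psi+c\,e^{\mu t}r_0^\gamma(\rho+r_0)^{-2-\gamma}.
\end{equation}
Let $E=\sup\Theta/\Psi$. If $E>0$, it is attained at an interior point $z=(x,t)$.
We must show that $E\le Cr_0^\sigma$.

Suppose that $\rho(z)\le r_0$. By \eqref{mod}, $v_j\le w_j^\eps+Cr_0^\sigma$ near
$z$ for all $j$. So either $\Theta(z)\le Cr_0^\sigma$, and we are done, or
$w_i^\eps(z)>v_i(z)$ for some $i$. In the latter case, near $z$ we have
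$\Theta=w_i^\eps-\widehat v_i$ and $v_j\le Cr_0^\sigma$ for $j\ne i$. By the
symmetry of $A$,
\[
L_\eps\Theta-\Lambda\Theta\le\beta\sum_{j\ne i}a_{ij}v_iv_j(v_j-v_i)
\le C\beta r_0^{3\sigma}=Cr_0^{\sigma-2}.
\]
Since $\Theta-E\Psi$ has a maximum at $z$, \eqref{Psi} forces $E\le Cr_0^\sigma$.

Suppose now that $\rho=\rho(z)>r_0$. On a cylinder $Q_{2c\rho}(z)$, with $c$
small, \eqref{mod} gives
\[
|v-v_0(x)|\le\omega:=C(Ee^{\mu t}+\rho^\sigma).
\]
We claim that $\df(v,Q)\le C\delta(\omega/\rho)^{1/2}$, where $Q=Q_{c\rho}(z)$. If
$|v_0(x)|\le2\omega$, this is \eqref{scaled}. Otherwise one component of $v$ is
comparable to $|v_0(x)|$, and the sum of the others is at most $\omega$. Then
Lemma \ref{l:dom} and \eqref{near} bound the defect by
$C\omega e^{-c\sqrt\beta\,\omega\rho}\le C\omega(\sqrt\beta\,\omega\rho)^{-1/2}$,
which is the claim.

Take $h$ as in \eqref{corr}. In $Q$, the function $Y=\Theta+h-E\Psi$ satisfies
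\[
Y\le\|h\|_\infty,\qquad L_\eps Y\le-cEe^{\mu t}(r_0/\rho)^\gamma\rho^{-2}.
\]
Comparison with a bump function gives
$Y\le\|h\|_\infty-cEe^{\mu t}(r_0/\rho)^\gamma$ almost everywhere near $z$. Since
$\Theta(z)=E\Psi(z)$, it follows that
\[
Ee^{\mu t}(r_0/\rho)^\gamma\le C\|h\|_\infty
\le C\delta\rho^{-1/2}(Ee^{\mu t}+\rho^\sigma)^{1/2}.
\]
As $\delta=r_0^{(1+\sigma)/2}$, $\gamma<1/2$ and $\rho>r_0$, this implies
$E\le C(Er_0^\sigma)^{1/2}+Cr_0^\sigma$.
\end{proof}

\begin{lemma}\label{l:eps}
$|w^\eps-w|\le Ce^{\mu t}\eps^{\sigma/2}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{wt}
|\partial_tw(x,t)|\le C\min\{t,1\}^{\sigma/2-1}\qquad\text{in }\Omega\times\R^+ .
\end{equation}
Here $\rho=\min\{\dist(x,\partial\Omega),\sqrt t\}$. By \eqref{mod}, on
$Q_{c\rho}(z)$ either $|w|\le C\rho^\sigma$, or $w$ has a single positive
component, whose oscillation is at most $C\rho^\sigma$. Lemma \ref{l:struct}(i) in
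the first case, and Schauder estimates in the second, give
$|\partial_tw|\le C\rho^{\sigma-2}$. The functions
$e^{-\Lambda t}|w(x,t+\eta)-w(x,t)|/\eta$ are subcaloric and vanish on
$\partial\Omega$. For $s\le1$, the Dirichlet heat kernel of $\Omega$ is at most
\[
C\min\{1,\dist(y,\partial\Omega)/\sqrt s\}\,s^{-N/2}e^{-c|x-y|^2/s}
\]
(see \cite{Zh}). We apply it between the times $t-s$ and $t$, with
$s=\min\{t,1\}/2$. Since $\dist(y,\partial\Omega)^{\sigma-1}$ is integrable,
\eqref{wt} follows.

We now double the time variable, as in Kuznetsov's method \cite{K}, but with a
weight that depends on time. Let $\eps>0$ and
$\Theta(x,t,s)=e^{-\mu s}|w^\eps(x,t)-w(x,s)|$. The proof of Lemma \ref{l:dist}
shows that
\begin{equation}\label{double}
(\partial_t+\partial_s-\eps\partial_{tt}-\Delta)\Theta\le0
\qquad\text{where }\Theta>0 .
\end{equation}
For a large constant $K$ put $s_0=K^2\eps$,
$\kappa(s)=\eps^{-1/2}s^{(\sigma-3)/2}$ and
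\[
Y=\Theta-\kappa(s)(t-s)^2-K\eps\int_{s_0}^s\kappa,\qquad
x\in\overline\Omega,\quad t\ge0,\quad s\ge s_0 .
\]
If $\sup Y>0$, it is attained, at a point with $x\in\Omega$. Suppose that $s>s_0$
there. We have $K\eps\kappa\le s^{\sigma/2-1}$, and
$|\partial_s\Theta|\le Cs^{\sigma/2-1}$ by \eqref{wt}. Varying $s$ we thus find
\[
\kappa\,|t-s|\,\Big|2+\frac{(3-\sigma)(t-s)}{2s}\Big|\le Cs^{\sigma/2-1},
\]
with $C$ independent of $K$. The last factor on the left is at least $1/2$,
because $t\ge0$. Hence $|t-s|\le C\sqrt{\eps s}\le Cs/K$, and in particular
$t>0$. So the maximum is interior, and \eqref{double} gives
\[
0\ge K\eps\kappa+\kappa'(t-s)^2-2\eps\kappa\ge(K-C)\eps\kappa,
\]
which is false for large $K$.

Therefore $s=s_0$. There $\Theta\le C(\eps^{\sigma/2}+|t-s_0|^{\sigma/2})$ by
\eqref{mod}, and $\kappa(s_0)=c\,\eps^{\sigma/2-2}$. Young's inequality gives
$\sup Y\le C\eps^{\sigma/2}$. Since $\sigma<1$, also
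$\eps\int_{s_0}^\infty\kappa\le C\eps^{\sigma/2}$. Taking $s=t$ proves the lemma
for $t\ge s_0$. For $t\le s_0$ it follows from \eqref{mod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, (iii)]
Add the estimates of Lemmas \ref{l:beta} and \ref{l:eps}.
\end{proof}

\section{Comments and open problems}\label{s:com}

\paragraph{Optimality.} Take $k=2$, $a_{12}=1$ and $f_i=0$. Limits have corners,
so no modulus of continuity for $\nabla v$ can be added to Theorem \ref{t:lip}.
For Theorem \ref{t:def} take $\eps=0$, $v=\delta\,(U,V)(x_1/\delta)$ and $w=(1,0)$
near the origin, so that $|v-w|=1+\delta(V-U)(x_1/\delta)$. If $\|h\|_\infty$
could be $o(\delta)$, rescaling would show that $V-U$ is convex. But
$(V-U)''=UV(U-V)<0$ on $(-\infty,0)$.

The next example shows that \eqref{rate} is optimal. Its datum is of class
$C^\sigma$, and belongs to $H^1$ under the stated restriction.

\begin{prop}
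Let $\sigma\in(0,1)$, with $\sigma>1/2$ if $N=1$. Let $\Omega=B_1$,
$\phi(x)=|x|^{\sigma-1}x_1$ and $v_0=(\phi^+,\phi^-)$. There is $c>0$ such that,
for all small $\eps$ and large $\beta$,
\[
\sup_{\Omega\times(0,1)}|v_{\eps,\beta}-w|\ge
c\big(\eps^{\sigma/2}+\beta^{-\sigma/(2+2\sigma)}\big).
\]
\end{prop}

\begin{proof}
By uniqueness $w=P(H_0)$, where $H_0$ is caloric with data $\phi$. As $r\to0$,
$r^{-\sigma}H_0(rx,r^2t)$ converges to the caloric extension $H$ of $\phi$ to
$\R^N\times\R^+$. This function has the sign of $x_1$, and satisfies
$|H-\phi|\le Ct^{\sigma/2}$ and $\partial_{x_1}H>0$ on $\{x_1=0\}$.

Let $r=\max\{\sqrt\eps,\beta^{-1/(2+2\sigma)}\}$, and suppose that the error is
$o(r^\sigma)$ along a sequence with $r\to0$. Then
$r^{-\sigma}v_{\eps,\beta}(rx,r^2t)\to P(H)$ locally uniformly. These functions
solve \eqref{sys} with parameters $\eps'=\eps/r^2\le1$ and
$\beta'=\beta r^{2+2\sigma}\ge1$, one of which equals $1$. If $\beta'$ stays
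bounded, the limit is $C^1$ in $x$, whereas $P(H)$ is not. If $\beta'\to\infty$,
then $\eps'=1$, and by Lemma \ref{l:limit} we get $\partial_{tt}H=0$ in
$\{x_1>0\}$. The bound on $H-\phi$ then forces $H=\phi$ there. This is impossible,
because $\phi$ is not harmonic.
\end{proof}

\paragraph{The elliptic setting.} Theorem \ref{t:def} applies to functions that do
not depend on $t$. Let for instance $f_i=0$, let $v$ be a stationary solution of
\eqref{sys} in $\Omega$, and let $w$ be a stationary element of $\Sc_0$, both with
values in $[0,1]^k$. Averaging the inequality of Theorem \ref{t:def} against a
bump function of $t$, and using the maximum principle, we find
\[
\sup_{\Omega'}|v-w|\le\sup_{\partial\Omega'}|v-w|+C\beta^{-1/4}
\qquad\text{for }\Omega'\Subset\Omega .
\]
This holds for any number of components and in any dimension, with no assumption
on the free boundary of $w$.

\paragraph{The boundary.} The rate in \eqref{rate} is dictated by the layer near
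the parabolic boundary, and approaches $\eps^{1/2}+\beta^{-1/4}$ as $\sigma\to1$.
We do not know whether this endpoint is attained for Lipschitz data, or whether a
logarithm appears. For minimizers in $\UU_{v_0}$, which satisfy Neumann
conditions, we have proved the interior estimates and the joint convergence along
subsequences, but no rate. One would follow the same scheme, given a version of
Theorem \ref{t:def} up to the boundary; we leave this open.

\end{document}
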